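\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\begin{document}

\title[Maximal amenability of radial MASAs in free products]{A short proof of the maximal amenability of radial MASAs in free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w_1$ and $w_2$ be Haar unitaries of tracial von Neumann algebras $M_1$ and $M_2$.
We give a short, self-contained proof that $w_1+w_1^{-1}+w_2+w_2^{-1}$ generates a maximal amenable subalgebra of $M_1*M_2$.
This contains Shimada's theorem on free products of hyperfinite factors, as well as the maximal amenability of the radial MASA of $L(\mathbf{F}_2)$.
The proof writes the generator as $\sqrt3(V+V^*)$ for an isometry $V$ and compresses words by the powers of $V$.
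\end{abstract}

\maketitle

\section{Introduction}
The first explicit abelian maximal amenable subalgebra of a factor of type $\mathrm{II}_1$ is due to Popa \cite{P}, who treated the generator MASA of a free group factor by means of the asymptotic orthogonality property.
Boutonnet--Carderi \cite{BC} later introduced a different method, based on central states.
It led to short proofs for free components (Ozawa \cite{O}) and to a general absorption theorem for amalgamated free products (Boutonnet--Houdayer \cite{BH}).

The radial MASA is not presented as a free component or by a subgroup, and it has required more work.
Its maximal amenability was proved by Cameron--Fang--Ravichandran--White \cite{CFRW}, and their proof was shortened by Wen \cite{W}.
Both proofs establish asymptotic orthogonality through estimates in the basis of R\u{a}dulescu \cite{Rad}.
Shimada \cite{S} extended the result to the free product of two hyperfinite factors, where the two generators of the free group are replaced by Haar unitaries generating Cartan subalgebras.
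His proof builds a R\u{a}dulescu type basis for irrational rotation algebras, reduces the general case to that one by asymptotic embeddings, and verifies singularity separately.

Boutonnet--Popa \cite{BP} obtained an analogous theorem for sums of free semicircular elements.
There the subalgebra is freely complemented in an intermediate algebra, and its maximal amenability is lifted to the whole free product by \cite{BH} and \cite{IPP}.
The shortest route to Shimada's theorem that we can assemble from the literature is to lift the radial MASA in the same way.
That route needs all of \cite{CFRW} or \cite{W}, a non-intertwining argument, and two applications of the main theorem of \cite{BH}.

The proof given here uses none of these results.
It needs no special basis, ultraproduct, intertwining technique or prior knowledge of singularity.
Let $N$ be the free product and $B$ the subalgebra in question.
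We construct an isometry $V$ on $L^2N$ such that $V+V^*$ generates $B$.
Since $1-VV^*$ is a commutator with $V+V^*$, a trace computation gives
\[ \|E_P(x)\|\leq \|V^{*n}xV^n\| \qquad (x\in N,\ n\geq 1) \]
for every amenable $P$ with $B\subset P\subset N$.
A direct calculation then shows that each word differs from an element of $B$ by an operator for which the right hand side tends to $0$.
Thus $E_P$ takes its values in $B$.

Several ingredients are borrowed.
Working with a non-normal conditional expectation is the idea of \cite{BC} in the form given in \cite{BH}, and the last step of Lemma \ref{outside} is modelled on the proof of the main theorem of \cite{BH}.
For $N=L(\mathbf{F}_2)$, our $V$ is the shift of the Cayley tree away from an end, which Haagerup--Steenstrup--Szwarc \cite{HSS} used to study Schur multipliers.
The projections $p_s$ below imitate the classical paradoxical decomposition of $\mathbf{F}_2$.
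The operators $t_s$ satisfy the Cuntz--Krieger relations known from the boundary action \cite{Sp}, and the splitting of a word of length $m$ into $m+1$ terms is familiar from Haagerup's inequality \cite{Ha}.
What we have not found in the literature is the displayed inequality and its use for maximal amenability.

Section 2 states the theorem and fixes the notation.
We construct $V$ in Section 3, prove the inequality in Section 4, and compute the compressions of words in Section 5.
Section 6 completes the proof and shows that it also yields amenable absorption.

\section{Main theorem}
A tracial von Neumann algebra is one equipped with a faithful normal tracial state.
We use amenability in the form of injectivity: a tracial von Neumann algebra $P$ is amenable if there is a conditional expectation, not necessarily normal, from $\mathbf{B}(L^2P)$ onto $P$.
Abelian von Neumann algebras are amenable.

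\begin{theo}
\label{main}
Let $M_1$ and $M_2$ be tracial von Neumann algebras, let $w_i\in M_i$ be Haar unitaries, and let $(N,\tau)=M_1*M_2$ be the tracial free product.
Then
\[ B:=\{w_1+w_1^{-1}+w_2+w_2^{-1}\}'' \]
is maximal amenable in $N$.
In particular, it is a MASA of $N$.
\end{theo}

\begin{exam}
If each $M_i$ is the hyperfinite factor of type $\mathrm{II}_1$ and $w_i$ generates a Cartan subalgebra, this is Theorem 1 of \cite{S}.
If $M_i=\{w_i\}''$, it is the theorem of \cite{CFRW} for $L(\mathbf{F}_2)$.
\end{exam}

The algebra $N$ acts on $L^2N$ by left multiplication, and $E_P$ denotes the trace preserving conditional expectation onto a von Neumann subalgebra $P$.
Set
\[ A_i:=\{w_i\}'',\qquad M_i^\circ:=M_i\cap\ker\tau,\qquad M_i\ominus A_i:=M_i\cap\ker E_{A_i}. \]
An \textit{alternating word} is a product $x_1\cdots x_l$ with $l\geq1$, $x_k\in M_{i_k}^\circ$ and $i_k\neq i_{k+1}$.
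Recall that $L^2N$ is the orthogonal sum of $\mathbf{C}1$ and the spaces $L^2(M_{i_1}^\circ)\otimes\cdots\otimes L^2(M_{i_l}^\circ)$ spanned by these words.

The set $\Sigma:=\{w_1^{\pm1},w_2^{\pm1}\}$ generates a free group $F$ of unitaries.
We write $\bar s:=s^{-1}$ for $s\in\Sigma$.
A product $g=s_1\cdots s_m$ of elements of $\Sigma$ is \textit{reduced} if $s_{k+1}\neq\bar s_k$ for all $k$, and then $|g|:=m$.
Set $\chi_m:=\sum_{|g|=m}g$, so that $B=\{\chi_1\}''$.
Multiplying out, we get $\chi_1^2=\chi_2+4$ and $\chi_1\chi_m=\chi_{m+1}+3\chi_{m-1}$ for $m\geq2$.
Hence every $\chi_m$ belongs to $B$.

\section{An isometry in place of the R\u{a}dulescu basis}

\subsection{Cutting $L^2N$ into four pieces}
Let $q_1$ be the projection onto the closed span of the alternating words beginning in $M_2^\circ$, and set $q_2:=1-q_1$.
The range of $q_j$ is spanned by words, possibly empty, which do not begin in $M_j^\circ$, and $q_i$ kills the words which begin in $M_i^\circ$.
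Therefore
\begin{equation}
\label{pingpong}
q_iyq_j=0\quad\text{if $y$ is an alternating word beginning in $M_i^\circ$ and ending in $M_j^\circ$.}
\end{equation}
Taking $y=w_i^k$ with $k\neq0$, we see that the projections $w_i^kq_iw_i^{-k}$ ($k\in\mathbf{Z}$) are mutually orthogonal.
Define projections
\[ f_i:=1-\sum_{k\in\mathbf{Z}}w_i^kq_iw_i^{-k},\qquad
p_{w_i}:=f_i+\sum_{k>0}w_i^kq_iw_i^{-k},\qquad
p_{w_i^{-1}}:=\sum_{k<0}w_i^kq_iw_i^{-k}. \]
Note that $f_i$ commutes with $w_i$ and that $p_{w_i}+p_{w_i^{-1}}=1-q_i$.
Conjugation by $w_i^{\pm1}$ shifts the index $k$.
Hence
\begin{equation}
\label{four}
\sum_{s\in\Sigma}p_s=1,\qquad \bar s\,p_s\,s=1-p_{\bar s}\quad(s\in\Sigma).
\end{equation}
In particular, the four projections $p_s$ are mutually orthogonal.

\subsection{The isometry}
Set
\[ t_s:=p_ss,\qquad S:=\sum_{s\in\Sigma}t_s,\qquad V:=S/\sqrt3. \]

\begin{lemm}
\label{relations}
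\textup{(1)} The operator $V$ is an isometry, and $V+V^*=\chi_1/\sqrt3$.

\textup{(2)} For $s\in\Sigma$, we have $p_sS=t_s$ and $S^*p_sS=1-p_{\bar s}$.

\textup{(3)} If $s_1\cdots s_k$ is reduced and $k\geq1$, then $S^{*k}t_{s_1}\cdots t_{s_k}=1-p_{\bar s_k}$.

\textup{(4)} If $g=s_1\cdots s_m$ is reduced, then, with the convention $p_{s_{m+1}}:=0$,
\[ gS^m=\sum_{k=0}^m t_{s_1}\cdots t_{s_k}(1-p_{s_{k+1}})S^k. \]
\end{lemm}
\begin{proof}
By \eqref{four}, we have $t_{\bar s}^*=sp_{\bar s}=(1-p_s)s$, and thus
\[ s=t_s+t_{\bar s}^*,\qquad p_rt_s=\delta_{r,s}t_s,\qquad t_r^*t_s=\delta_{r,s}(1-p_{\bar s}) \]
for $r,s\in\Sigma$.
These give $S+S^*=\chi_1$, $p_sS=t_s$ and $S^*t_s=1-p_{\bar s}$.
Summing the last equality over $s$ gives $S^*S=3$.
This proves (1) and (2).

If $r\neq\bar s$, then $S^*t_st_r=(1-p_{\bar s})t_r=t_r$.
Applying this $k-1$ times and then using $S^*t_{s_k}=1-p_{\bar s_k}$, we get (3).

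For (4), expand $g=(t_{s_1}+t_{\bar s_1}^*)\cdots(t_{s_m}+t_{\bar s_m}^*)$.
Since $t_{\bar s_k}^*t_{s_{k+1}}=0$, what remains is
\[ g=\sum_{k=0}^m t_{s_1}\cdots t_{s_k}\,t_{\bar s_{k+1}}^*\cdots t_{\bar s_m}^*. \]
For $k<m$, the adjoint of (3) for the reduced product $\bar s_m\cdots\bar s_{k+1}$ reads $t_{\bar s_{k+1}}^*\cdots t_{\bar s_m}^*S^{m-k}=1-p_{s_{k+1}}$.
This gives (4).
\end{proof}

\section{Locating the support of a conditional expectation}
This is the only step of the proof in which amenability is used.

\begin{lemm}
\label{key}
Let $P$ be an amenable von Neumann algebra with $B\subset P\subset N$.
Then $\|E_P(x)\|\leq\|V^{*n}xV^n\|$ for all $x\in N$ and $n\geq1$.
\end{lemm}
\begin{proof}
Compose the compression $\mathbf{B}(L^2N)\to\mathbf{B}(L^2P)$ with a conditional expectation of $\mathbf{B}(L^2P)$ onto $P$.
The result is a unital completely positive $P$-bimodule map $\Phi:\mathbf{B}(L^2N)\to P$ with $\Phi|_N=E_P$.

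Set $a:=V+V^*\in P$ and $e:=1-VV^*$.
Then $e=V^*a-aV^*$, so
\[ \Phi(e)=\Phi(V^*)a-a\Phi(V^*). \]
This element of $P$ is positive and has trace zero.
Hence $\Phi(e)=0$.

Since $V^*e=0$, we have $Ve=ae$ and $V^{j+1}e=aV^je-V^{j-1}e$ for $j\geq1$.
By induction, $V^je=b_je$ for some $b_j\in P$.
Thus
\begin{equation}
\label{vanish}
\Phi(V^jeV^{*j})=b_j\Phi(e)b_j^*=0\qquad(j\geq0).
\end{equation}
Summing over $0\leq j<n$, we get $\Phi(1-V^nV^{*n})=0$.
By the Schwarz inequality, $\Phi$ vanishes on all left and right multiples of the projection $1-V^nV^{*n}$.
Therefore
\[ E_P(x)=\Phi(x)=\Phi\bigl(V^n(V^{*n}xV^n)V^{*n}\bigr), \]
and the inequality follows.
\end{proof}

\section{Compressing the words}
\begin{defi}
An operator $T\in\mathbf{B}(L^2N)$ is \textit{negligible} if $\|V^{*n}TV^n\|\to0$ as $n\to\infty$.
\end{defi}
The negligible operators form a linear space, which is stable under $T\mapsto S^*T$ and $T\mapsto TS$.
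Also, if $S^{*m}TS^m$ is negligible for some $m$, then so is $T$.

\begin{lemm}
\label{inside}
If $g,g'\in F$ and $|g|=|g'|$, then $g-g'$ is negligible.
\end{lemm}
\begin{proof}
For $r,s\in\Sigma$, Lemma \ref{relations} (2) gives
\[ V^*(p_r-p_s)V=\tfrac13(p_{\bar s}-p_{\bar r}). \]
Iterating, we get $\|V^{*n}(p_r-p_s)V^n\|\leq3^{-n}$, so $p_r-p_s$ is negligible.

Let $g=s_1\cdots s_m$ be reduced, and put $p_{\bar s_0}=p_{s_{m+1}}=0$.
Then $p_{\bar s_k}p_{s_{k+1}}=0$ for $0\leq k\leq m$, so Lemma \ref{relations} (4) and (3) give
\[ S^{*m}gS^m=\sum_{k=0}^mS^{*(m-k)}\bigl(1-p_{\bar s_k}-p_{s_{k+1}}\bigr)S^k. \]
Subtract the same formula for $g'$.
We find that $S^{*m}(g-g')S^m$ is a sum of $2m$ operators of the form $S^{*(m-k)}(p_r-p_s)S^k$ with $r,s\in\Sigma$, each of which is negligible.
\end{proof}

\begin{lemm}
\label{outside}
Let $y$ be an alternating word whose first letter lies in $M_i\ominus A_i$ and whose last letter lies in $M_j\ominus A_j$.
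Then $gyg'$ is negligible for all $g,g'\in F$.
\end{lemm}
\begin{proof}
We first show that
\begin{equation}
\label{decay}
\lim_{n\to\infty}\|f_\iota\, hV^n\|=0\qquad(\iota=1,2,\ h\in F).
\end{equation}
Since $f_\iota\leq p_{w_\iota}$, the projection $f_\iota$ commutes with every $p_s$, and $f_\iota S=f_\iota w_\iota=w_\iota f_\iota$.
Let $m=|h|$.
By Lemma \ref{relations} (4) and (2), the operator $hS^m$ is a polynomial in $S$ and the $p_s$.
Moving $f_\iota$ to the right through each factor, we get $f_\iota hS^m=Xf_\iota$ for some bounded operator $X$.
Hence $f_\iota hV^{m+n}=3^{-(m+n)/2}Xw_\iota^nf_\iota$, which proves \eqref{decay}.

Next, $M_\iota\ominus A_\iota$ is an $A_\iota$-bimodule contained in $M_\iota^\circ$.
So for all $k,l\in\mathbf{Z}$, the element $w_i^{-k}yw_j^l$ is an alternating word beginning in $M_i^\circ$ and ending in $M_j^\circ$.
By \eqref{pingpong}, we have $q_iw_i^{-k}yw_j^lq_j=0$, and hence $(1-f_i)y(1-f_j)=0$.
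In other words, $y=f_iy+(1-f_i)yf_j$.
Therefore
\[ \|V^{*n}gyg'V^n\|\leq\|y\|\bigl(\|f_ig^{-1}V^n\|+\|f_jg'V^n\|\bigr), \]
which tends to $0$ by \eqref{decay}.
\end{proof}

\begin{prop}
\label{dense}
Let $N_0$ be the linear space of all $x\in N$ such that $x-b$ is negligible for some $b\in B$.
Then $N_0$ is $\|\cdot\|_2$-dense in $N$.
\end{prop}
\begin{proof}
Let $g\in F$ and $m=|g|$.
The average of the elements of length $m$ is a multiple of $\chi_m$, so it lies in $B$.
By Lemma \ref{inside}, it differs from $g$ by a negligible operator.
Thus $F\subset N_0$.

The powers $w_i^k$ ($k\neq0$) and the elements of $M_i\ominus A_i$ span a $\|\cdot\|_2$-dense subspace of $M_i^\circ$.
Hence $1$ and the alternating words in such letters span a dense subspace of $L^2N$.
If all letters of such a word are powers of $w_1$ or $w_2$, it lies in $F$.
Otherwise it has the form $gyg'$ of Lemma \ref{outside}, and lies in $N_0$ with $b=0$.
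\end{proof}

\section{Maximal amenability of the subalgebra}
\begin{proof}[Proof of Theorem \ref{main}]
The algebra $B$ is abelian, hence amenable.
Let $P$ be an amenable von Neumann algebra with $B\subset P\subset N$.
Take $x\in N_0$ and $b\in B$ such that $x-b$ is negligible.
By Lemma \ref{key}, we have $E_P(x-b)=0$, that is, $E_P(x)=b\in B$.
By Proposition \ref{dense} and the $\|\cdot\|_2$-continuity of $E_P$, we conclude that $P=E_P(N)\subset B$.
\end{proof}

We close with a strengthening, which is not needed for Theorem \ref{main}.
For the radial MASA of $L(\mathbf{F}_2)$, it is due to Wen \cite{W}.

\begin{theo}
Let $B\subset N$ be as in Theorem \ref{main}.
If $P\subset N$ is an amenable von Neumann subalgebra and $P\cap B$ is diffuse, then $P\subset B$.
\end{theo}
\begin{proof}
Take $\Phi$ and $e$ as in the proof of Lemma \ref{key}.
There, the inclusion $B\subset P$ served only to prove \eqref{vanish}, so we reprove \eqref{vanish}.
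Fix $j\geq0$ and put $e_j:=V^jeV^{*j}$, which we may assume to be non-zero.
The $*$-algebra generated by $V$ is spanned by the operators $V^kV^{*l}$, and each $e_jV^kV^{*l}e_j$ is $0$ or $e_j$.
Hence there is a normal state $\omega$ on $B$ with $e_jbe_j=\omega(b)e_j$ for all $b\in B$.
Given $\epsilon>0$, choose projections $z_1,\dots,z_d\in P\cap B$ with sum $1$ and $\omega(z_k)\leq\epsilon$ for all $k$.
Then
\[ \tau(\Phi(e_j))=\tau\Bigl(\Phi\Bigl(\sum_kz_ke_jz_k\Bigr)\Bigr)\leq\max_k\|z_ke_jz_k\|=\max_k\|e_jz_ke_j\|\leq\epsilon. \]
Thus \eqref{vanish} holds, and so does the inequality of Lemma \ref{key}.

Now let $x\in N_0$ and $b\in B$ be such that $x-b$ is negligible.
Then $E_P(x)=E_P(b)$, and $b=E_B(x)$ by Lemma \ref{key} applied to $B$ itself.
By Proposition \ref{dense}, we get $E_P=E_P\circ E_B$.
Hence $\|x\|_2\leq\|E_B(x)\|_2$ for every $x\in P$, which means that $P\subset B$.
\end{proof}

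\begin{thebibliography}{99}
\bibitem{BC}
R. Boutonnet and A. Carderi, Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups, Geom. Funct. Anal. \textbf{25} (2015), 1688--1705.
\bibitem{BH}
R. Boutonnet and C. Houdayer, Amenable absorption in amalgamated free product von Neumann algebras, Kyoto J. Math. \textbf{58} (2018), 583--593.
\bibitem{BP}
R. Boutonnet and S. Popa, Maximal amenable MASAs of radial type in the free group factors, arXiv:2302.13355.
\bibitem{CFRW}
J. Cameron, J. Fang, M. Ravichandran and S. White, The radial masa in a free group factor is maximal injective, J. London Math. Soc. (2) \textbf{82} (2010), 787--809.
\bibitem{Ha}
U. Haagerup, An example of a non nuclear $\mathrm{C}^*$-algebra, which has the metric approximation property, Invent. Math. \textbf{50} (1979), 279--293.
\bibitem{HSS}
U. Haagerup, T. Steenstrup and R. Szwarc, Schur multipliers and spherical functions on homogeneous trees, Internat. J. Math. \textbf{21} (2010), 1337--1382.
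\bibitem{IPP}
A. Ioana, J. Peterson and S. Popa, Amalgamated free products of weakly rigid factors and calculation of their symmetry groups, Acta Math. \textbf{200} (2008), 85--153.
\bibitem{O}
N. Ozawa, A remark on amenable von Neumann subalgebras in a tracial free product, Proc. Japan Acad. Ser. A Math. Sci. \textbf{91} (2015), 104.
\bibitem{P}
S. Popa, Maximal injective subalgebras in factors associated with free groups, Adv. Math. \textbf{50} (1983), 27--48.
\bibitem{Rad}
F. R\u{a}dulescu, Singularity of the radial subalgebra of $\mathcal{L}(F_N)$ and the Puk\'anszky invariant, Pacific J. Math. \textbf{151} (1991), 297--306.
\bibitem{S}
K. Shimada, Maximal amenable MASAs of the free group factor of two generators arising from the free products of hyperfinite factors, arXiv:1609.09617.
\bibitem{Sp}
J. Spielberg, Free-product groups, Cuntz--Krieger algebras, and covariant maps, Internat. J. Math. \textbf{2} (1991), 457--476.
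\bibitem{W}
C. Wen, Maximal amenability and disjointness for the radial masa, J. Funct. Anal. \textbf{270} (2016), 787--801.
\end{thebibliography}
\end{document}
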